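\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{The optimal transfer ratio for covering
disjointness-compliable set families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sem}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\empt}{\emptyset}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\dc}{disjointness-compliable}
\newcommand{\al}{\alpha}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\sfec}{\textnormal{\textsc{Set-Family Edge-Cover}}}

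\begin{document}
\maketitle

\begin{abstract}
Nutov and Vaknin showed that a disjointness-compliable set family with
$\tau$ terminals can be covered within ratio $\max\{2,\al\}H_\tau$, given
an $\al$-approximation for the restricted one-terminal problem in residual
instances. We determine what this hypothesis yields. Put
$\Gamma=\al(1+\frac12\log_2\tau)$. We obtain ratio $\Gamma$ for
$\al\ge4\ln2$, and ratio $\Gamma+O(\sqrt\Gamma)$ for every $\al\ge1$.
Conversely, for every $\al\ge1$ and every power of two $\tau$, no
algorithm with polynomially many oracle calls has a ratio below $\Gamma$.
The lower bound allows randomization and any dependence of the running
time on $\tau$. In the oracle model it answers negatively their question
whether ratio $\al+1$ is possible in $O^*(3^\tau)$ time.

Zhao and Xiao obtained ratio $\al+O(\sqrt\al)$ from an oracle that can be
confined to a prescribed region. Our lower bound shows that a change of
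oracle was necessary. For their oracle we prove that an additive loss of
order $\sqrt\al$ is unavoidable.
\end{abstract}

\section{Introduction} \label{s:intro}

Generalized Point-to-Point Connection (GP2P) asks for a cheapest forest in
which no component has more demand than supply. Multiroot Covering Steiner
asks for a cheapest forest in which each root reaches enough members of
its groups. In both problems, two disjoint acceptable node sets have an
acceptable union. This property alone turns an approximation for one
terminal into an approximation for many. We ask how much must be lost in
this step.

An edge set {\bf covers} a node set $A$ if one of its edges has exactly
one end in $A$. It is a {\bf cover} of a family if it covers all its members.

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth} \noindent
\underline{\sc Set-Family Edge-Cover} \\
{\em Input:} A graph $G=(V,E)$ with rational edge costs $c_e\ge0$, and a
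family $\FF$ of nonempty subsets of $V$ that is covered by $E$. \\
{\em Output:} A cheapest cover $J\subs E$ of $\FF$.
\end{minipage}} \end{center}

\begin{definition}[Goemans \& Williamson \cite{GW}] \label{d:dc}
Call a node set {\bf deficient} if it lies in $\FF$ and {\bf feasible}
otherwise. The family $\FF$ is {\bf \dc} if any two disjoint feasible sets
have a feasible union.
\end{definition}

A node $t$ with $\{t\}\in\FF$ is a {\bf terminal}. Let $\tau$ count the
terminals, let $n=|V|$, and let $\opt$ be the optimum cost.
A {\bf restricted cover} for $t$ has no edge at another terminal and covers
all deficient sets whose only terminal is $t$. Contracting the components
of an edge set $J$ gives a {\bf residual instance}. Its terminals are the
deficient components of $(V,J)$. We work under the hypotheses of Nutov and
Vaknin \cite{NV}.

\smallskip\noindent
{\bf Assumption 1.} A polynomial-time oracle decides whether a set is deficient.\\
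{\bf Assumption 2.} Given a residual instance and one of its terminals, a
polynomial-time oracle returns an $\al$-approximate restricted cover, or
reports that there is no restricted cover.

\medskip\noindent
{\bf The transfer theorem.}
The main theorem of \cite{NV} gives ratio $\max\{2,\al\}H_\tau$ under these
assumptions, where $H_\tau=\sum_{i\le\tau}1/i$. Zhao and Xiao \cite{ZX}
later removed the dependence on $\tau$, using a different oracle that we
describe below. Under Assumptions~1 and~2 themselves we know of no
improvement on \cite{NV}. Write
\[
 \Gamma_p=\al\Bigl(1+\frac12\log_2p\Bigr).
\]

\begin{theorem} \label{t:main}
Under Assumptions 1 and 2, {\sfec} for a {\dc} family with $\tau\ge1$
terminals admits in polynomial time
\begin{enumerate}[(i)]
\item ratio $\Gamma_\tau$ if $\al\ge4\ln2\approx2.773$, and
\item ratio $\Gamma_p+2\sqrt{2\Gamma_p}+3$ for every $\al\ge1$, where
$p\le\tau$ is the number of components containing a terminal in some optimum.
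\end{enumerate}
\end{theorem}

We have $\Gamma_\tau<\al H_\tau$ for all $\tau\ge3$. For every $\al$, the
coefficient of $\ln\tau$ drops from $\max\{2,\al\}$ to
$\al/(2\ln2)<0.722\al$. Part~(i) is a new analysis of the greedy algorithm
of \cite{NV}. Part~(ii) uses moat growing \cite{AKR,GW}, and gives ratio
$O(\al)$ whenever $p$ is bounded.

\medskip\noindent
{\bf A matching lower bound.}
An {\bf oracle algorithm} is given $G$ and $c$, and learns about $\FF$
only by calling its oracles. It may use randomness and unlimited
computation. The general reductions in \cite{NV,ZX} and in this paper are
all oracle algorithms. An example in \cite{NV} shows that their greedy
rule loses a logarithmic factor. The next theorem applies to every algorithm.

\begin{theorem} \label{t:lower}
Fix $\al\ge1$, a power of two $\tau$, and $0<\epsilon<1$. For infinitely
many $n$ there is a distribution on $n$-node {\dc} instances with $\tau$
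terminals, equipped with a membership oracle and an $\al$-approximate
restricted-cover oracle, with the following property. Any oracle algorithm
making at most $2^{n^{1/23}}$ calls finds a cover of cost below
$(1-\epsilon)\Gamma_\tau\opt$ with probability $o(1)$.
\end{theorem}

Thus $\Gamma_\tau$ is exactly the best ratio of an oracle algorithm when
$\al\ge4\ln2$ and $\tau$ is a power of two. For every $\al\ge1$, the best
ratio is $(1+o(1))\frac\al2\log_2\tau$ as $\tau\to\infty$.

Nutov and Vaknin close their paper by asking whether Assumptions~1 and~2
suffice for ratio $\al+1$ in time $3^\tau$ times a polynomial. Fixing a
power of two $\tau$ with $\al\log_2\tau>2$ in Theorem~\ref{t:lower} shows
that no oracle algorithm achieves this. More generally, we obtain the
following.

\begin{corollary} \label{c:fpt}
For every $\al\ge1$ and every function $f$, no oracle algorithm making
$f(\tau)n^{O(1)}$ calls to the oracles of Assumptions 1 and 2 has a ratio
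independent of $\tau$ and $n$.
\end{corollary}

\noindent
{\bf Oracles confined to a region.}
The input to the {\bf class oracle} of \cite{ZX} is a partition of $V$ into
classes and a subcollection of them, the {\bf region}, with exactly one
deficient class $C$. The cost of joining two classes is their distance
after all classes are contracted. The oracle returns an $\al$-approximately
cheapest tree on classes of the region that contains $C$ and has a feasible
union, if there is one. With this oracle Zhao and Xiao obtain ratio
$(1+\epsilon)(\sqrt\al+\sqrt2)^2$ for each fixed $\epsilon>0$. Their bound
cannot be improved to $\al+o(\sqrt\al)$.

\begin{theorem} \label{t:class}
Fix an integer $k\ge3$ and let $\al=k^2+3$. For infinitely many $n$ there
is a distribution on $n$-node {\dc} instances, equipped with a membership
oracle and an $\al$-approximate class oracle, with the following property.
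Any oracle algorithm making at most $2^{n^{1/9}}$ calls finds a cover of
cost at most $(k^2+k/2)\opt$ with probability $o(1)$.
\end{theorem}

Here $k^2+k/2=\al+\frac12\sqrt\al-O(1)$. Both lower bounds concern general
reductions and do not limit algorithms for a particular family. For GP2P
and Multiroot Covering Steiner a class oracle is available, and we do not
improve the ratios that \cite{ZX} derives from it.

\section{Properties of residual instances} \label{s:properties}

The following facts are in \cite{NV} and follow directly from
Definition~\ref{d:dc}. A set without terminals is feasible. An edge set is
a cover exactly when all its components are feasible. When edges are added
to $J$, each new residual terminal contains an old one.

A tree with a feasible node set and exactly one terminal is a restricted
cover. Indeed, an uncovered set with only this terminal consists of the
whole tree and some nonterminals, so it is feasible. Conversely, in any
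restricted cover the component of the terminal is feasible. Hence buying a
restricted cover decreases the number of residual terminals, as does buying
a path between two of them.

We assume $\opt>0$, since otherwise the edges of cost zero form a cover.

\smallskip\noindent
{\bf The comparison forest.}
Fix an optimal forest $F$ with $p$ components containing a terminal. Let
$J$ grow from $\empt$ by arbitrary purchases. For the analysis we maintain
a set $F'$, starting from $F'=F$. At the start and after each purchase, delete
from $F'$ the edges in those components of $(V,J\cup F')$ that contain no
residual terminal. The other components are {\bf blocks}. The {\bf weight}
$w_P$ of a block $P$ is the cost of its edges in $F'$. Zhao and Xiao
\cite{ZX} similarly discard comparison edges inside finished regions.

\begin{lemma} \label{l:blocks}
Initially there are $p$ blocks, of total weight $\opt$. A purchase changes
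the list of weights only by replacing groups of entries by their sums and
by removing entries. If a block of weight $w$ has one residual terminal,
that terminal has a restricted cover of cost at most $w$. If it has $k\ge2$
residual terminals, two of them are at residual distance at most $2w/k$.
\end{lemma}
\begin{proof}
Adding edges preserves a cover. A deletion splits a component of
$J\cup F'$ into feasible components of $J$. So $J\cup F'$ is always a cover,
and by optimality the first deletion removes no cost. Before a purchase,
all of $F'$ lies in blocks. After it, each block is a union of at least one
old block and of components with no edge in $F'$. This gives the claim on
weights.

In the residual graph a block has a feasible node set and a spanning tree
of cost at most $w$. With one terminal this tree is a restricted cover.
With $k\ge2$ terminals, a traversal of length at most $2w$ splits into $k$
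walks between distinct terminals.
\end{proof}

Write $a^+=\max\{a,0\}$. For $u\ge0$ and $0<w\le\opt$ define
\[
 \Phi(w,u)=(w-u)^++\frac w2\log_2\frac{\opt}{w},\qquad \Phi(0,u)=0.
\]

\begin{lemma} \label{l:phi}
We have $\Phi\ge0$, and $\Phi(w+w',u)\le\Phi(w,u)+\Phi(w',u)$ whenever
$w+w'\le\opt$. Hence, for fixed $u$, no purchase increases
$\sum_P\Phi(w_P,u)$.
\end{lemma}
\begin{proof}
Assume $0<w'\le w$. Then $(w+w'-u)^+\le(w-u)^++w'$. Merging the two weights
lowers the sum of the logarithmic terms by
$\frac12(w+w')\,h\bigl(w'/(w+w')\bigr)$, where $h$ is the binary entropy.
By concavity $h(r)\ge2r$ on $[0,\frac12]$, so this decrease is at least $w'$.
\end{proof}

\section{The transfer theorem} \label{s:main}

\subsection{The greedy algorithm}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
The algorithm of \cite{NV} repeatedly buys a cheapest candidate in the
residual instance. The candidates are the shortest paths between pairs of
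terminals and the oracle's restricted covers. Let $z_1,z_2,\ldots$ be the
costs of its steps, and put $\gamma=1/(2\ln2)$. Then $\frac12<\gamma<1$,
and the hypothesis on $\al$ says that $2/\al\le\gamma$.

For $u>0$, let {\em state $u$} be the state just before the first step of
cost above $\al u$, or the final state if there is no such step. Let $m(u)$
count its residual terminals. Every step removes a terminal, so at most
$m(u)$ steps cost more than $\al u$. Therefore
\begin{equation} \label{eq:layers}
 \sum_i z_i\le\al\int_0^\infty m(u)\,du .
\end{equation}

In state $u$ all candidates cost more than $\al u$. Apply
Lemma~\ref{l:blocks} to a block with weight $w$ and $k$ terminals. If $k=1$
then $w>u$. If $k\ge2$ then $k<2w/(\al u)\le\gamma w/u$, which forces $w>2u$.
Since $2\gamma>1$, every block in state $u$ satisfies
\begin{equation} \label{eq:count}
 w>u,\qquad k=1\ \text{ if } w\le2u,\qquad k\le\gamma w/u\ \text{ if } w>2u .
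\end{equation}

Put $\Psi(w,u)=\max\{\Phi(w,u),\,\frac w2\log_2(\opt/u)\}$. This function
is non-negative. It is subadditive in $w$, being a maximum of two
subadditive functions. For $w>u$ we can write
\[
 \Psi(w,u)=\frac w2\log_2\frac{\opt}{u}+w\,b(u/w)^+,
 \qquad b(r)=1-r+\frac12\log_2r .
\]
The function $b$ is concave, vanishes at $\frac12$ and $1$, and is largest
at $\gamma$. So $-\partial\Psi/\partial u$ equals $1$ for $u<w<2u$ and
$\gamma w/u$ for $w>2u$.

Now increase $u$ and sum $\Psi(w_P,u)$ over the blocks of state $u$. While
the state is unchanged, the sum decreases at rate at least $m(u)$, by
\eqref{eq:count}. When the state advances, the sum does not increase, by
Lemma~\ref{l:blocks} and subadditivity. Starting from $u_0=\gamma\opt/\tau$
we get
\[
 \int_{u_0}^\infty m(u)\,du\le\sum_P\Psi(w_P,u_0)
 \le\Bigl(\frac12\log_2\frac\tau\gamma+b(\gamma)\Bigr)\opt
 =\Bigl(\frac12\log_2\tau+1-\gamma\Bigr)\opt .
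\]
The integral over $(0,u_0)$ is at most $\tau u_0=\gamma\opt$. By
\eqref{eq:layers} the total cost is at most $\Gamma_\tau\opt$.
\end{proof}

\subsection{A primal-dual algorithm for every \texorpdfstring{$\al$}{alpha}}

The hypothesis $\al\ge4\ln2$ was used only for blocks with several
terminals. We now pay for these blocks with a dual solution.

\smallskip\noindent
{\bf Algorithm.}
Fix an integer $\lambda\ge1$. We keep a time $s$, the bought set $J$, a
forest $Z$, and values $y_S$ on node sets, all initially zero or empty.
The components of $(V,Z)$ are {\bf clusters}, and every bought edge lies
inside a cluster. An edge $e$ is {\bf tight} if the values of the sets it
covers sum to $c_e$.

Each residual terminal has a {\bf representative} node, initially itself.
After a purchase, each new residual terminal inherits the representative of
one old residual terminal inside it. So the set of representatives only
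shrinks. A cluster is {\bf active} if it contains a representative. We call
the oracle for all residual terminals at the start and after every purchase.
While a residual terminal remains, apply the first possible rule.
\begin{enumerate}
\item If a cluster has two representatives, buy the path of $Z$ between them.
\item If a current oracle answer costs at most $\lambda s$, buy it. Scan its
edges and add to $Z$ each one that still joins two clusters.
\item If a tight edge joins two clusters, add it to $Z$.
\item Raise $s$, and $y_S$ for every active cluster $S$, at unit rate until
Rule 2 or 3 applies.
\end{enumerate}
Rule~4 always stops. An active cluster with no outgoing edge is a component
of $G$ with one residual terminal, and so it contains a restricted cover.
There are at most $\tau$ purchases and $n-1$ additions to $Z$, so the
algorithm is polynomial.

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
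Put $\Lambda=\sum_Sy_S$. During Rule~4 each active cluster has exactly one
representative. Thus $\Lambda$ is the sum, over the original terminals, of
the times at which they cease to be representatives.

\smallskip\noindent
{\em Cost of the purchases.}
A use of Rule~2 at time $s$ costs at most $\lambda s$ and removes a
representative. These purchases cost at most $\lambda\Lambda$ in total.

Let $\Pi$ be the union of the paths bought by Rule~1. Each of its edges is
tight or was paid for by Rule~2. The remaining cost is thus at most
$\sum_Sy_S\deg_\Pi(S)$, where $\deg_\Pi(S)$ counts the edges of $\Pi$ that
cover $S$. We bound this sum as in \cite{GW}. At a moment of growth contract
the clusters. They are subtrees of the final $Z$, so the edges of $\Pi$
between them form a forest. This forest is a union of paths bought later,
and these paths end in active clusters. Hence all its leaves are active,
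and the average degree of the active clusters is at most $2$. Integrating
over time bounds the sum by $2\Lambda$. So $c(J)\le(2+\lambda)\Lambda$.

\smallskip\noindent
{\em Value of the dual.}
Consider a growing cluster $S$ and the block $P$ of its residual terminal.
If $P$ has a second residual terminal, that terminal lies outside $S$. Then
an edge of $J\cup F'$ covers $S$. It belongs to $F$, because bought edges
lie inside clusters. The values of the sets covered by an edge never sum to
more than its cost, so such growth contributes at most $c(F)=\opt$ to
$\Lambda$.

Otherwise the oracle's answer costs at most $\al w_P$. Rule~2 does not
apply, so $w_P>u$, where $u=\lambda s/\al$. The number of clusters growing
in this second way is therefore at most the number of blocks of weight
above $u$. The latter is the rate at which $\sum_P\Phi(w_P,u)$ decreases in
$u$. By Lemma~\ref{l:phi} this growth contributes at most $\al/\lambda$ times
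the initial value of the sum. That value is at most
$(1+\frac12\log_2p)\opt$, since a distribution on $p$ points has entropy at
most $\log_2p$. Hence
\[
 c(J)\le(2+\lambda)\Bigl(1+\frac{\Gamma_p}{\lambda}\Bigr)\opt .
\]
The choice $\lambda=\lceil\sqrt{2\Gamma_p}\,\rceil$ gives the stated ratio.
As $p$ is unknown, try $p=1,\ldots,\tau$ and return the cheapest cover.
\end{proof}

\section{The lower bound for restricted covers} \label{s:lower}

\subsection{Hiding a cheap solution} \label{ss:hiding}

We plant random sets that no query detects, a standard method for oracle
lower bounds (see, for example, \cite{SF}). There are two {\dc} families on
the same graph. The {\bf public} family $\FF_0$ is fixed and has only
expensive covers. The {\bf true} family $\FF$ is random and has a cheap cover.

For every possible query fix an exact answer with respect to $\FF_0$, the
{\bf public answer}. A query that violates the oracle's precondition has the
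answer ``invalid''. An answer is {\bf legal} if an oracle for $\FF$ with the
stated guarantee may give it.

\begin{lemma} \label{l:simulate}
Suppose that, for each fixed query, the public answer is legal with
probability at least $1-\delta$. Then $\FF$ has legal oracles against which
any algorithm with at most $Q$ calls returns a cover of $\FF$ that is not a
cover of $\FF_0$ with probability at most $(Q+n)\delta$.
\end{lemma}
\begin{proof}
The oracles give the public answer when it is legal, and an exact answer
otherwise. Fix the coins of the algorithm and run it on the public answers
for at most $Q$ calls. Append a membership query for each component of its
output. These queries do not depend on $\FF$. If all their public answers
are legal, the real run is the same, and its output covers both families or
neither.
\end{proof}

The next lemma shows that contraction cannot make a random set cheap to
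collect without also collecting many other nodes.

\begin{lemma} \label{l:spread}
Fix a partition of $V$ into classes, a number $K$, and $0<\eta<1$. Draw $s$
nodes independently, each uniformly from a prescribed set of size at least
$4^{1/\eta}K$. With probability at least $1-2^{-s}$, either the classes that
are hit contain at least $K$ nodes in total, or there are at least
$(1-\eta)s$ of them.
\end{lemma}
\begin{proof}
Call a draw a repeat if the classes hit earlier contain fewer than $K$ nodes
in total and the draw falls in one of them. Given the past, this has
probability at most $4^{-1/\eta}$. So there are at least $\eta s$ repeats with
probability at most $2^s4^{-s}$. If the total size stays below $K$, every
other draw hits a new class.
\end{proof}

\subsection{A resource that is hard to block}

An algorithm can hide nodes from the restricted-cover oracle by contracting
them into another terminal. We need a resource that two neighboring
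terminals cannot both use, and that cannot be withheld from either of them
in this way without removing many nodes on that terminal's own side. The
lemma below is a variant of Puzzle~III of Balodis, Ben-David, G\"o\"os, Jain,
and Kothari \cite{BBGJK}, on intersecting hypergraphs whose monochromatic
hitting sets are much larger than their edges. A weak separation is enough
here, and we give a direct construction.

\begin{lemma} \label{l:gadget}
For integers $x\ge2$ and $g\ge1$ there are disjoint sets $L,R$, each of size
between $x^{10}g$ and $2x^{14}g$, and families $\WW_L,\WW_R$ of subsets of
$L\cup R$ such that:
\begin{enumerate}[(a)]
\item Every member of $\WW_L$ meets every member of $\WW_R$.
\item All members have at most $2x^6g$ nodes. Those of $\WW_L$ have at least
$g$ nodes in $R$, and those of $\WW_R$ have at least $g$ nodes in $L$.
\item Let $|B|<x^8g$. If $|B\cap L|<g$, some member of $\WW_L$ avoids $B$.
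If $|B\cap R|<g$, some member of $\WW_R$ avoids $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take disjoint bundles $v_{ij}$ and $u_{ijl}$ of $2g-1$ nodes each, for
$1\le i\le x^6$ and $1\le j,l\le x^4$. The $v$-bundles form $R$ and the
$u$-bundles form $L$. A set {\em holds} a bundle if it has at least $g$ of
its nodes. Subject to the size conditions in (b), a set belongs to
\begin{itemize}
\item $\WW_L$ if there is an $i$ such that, for every $j$, it holds $v_{ij}$
or holds $u_{ijl}$ for all $l$;
\item $\WW_R$ if for every $i$ there are $j,l$ such that it holds both
$v_{ij}$ and $u_{ijl}$.
\end{itemize}
Given one member of each family, take $i$ from the first and then $j,l$ from
the second. They hold a common bundle, which proves (a).

In (c), $B$ holds fewer than $x^8$ bundles. Every other bundle can be held
using $g$ nodes outside $B$. If $|B\cap L|<g$, then $B$ holds no $u$-bundle.
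For some $i$ it holds fewer than $x^2$ bundles $v_{ij}$. For these $j$ hold
all $u_{ijl}$, and for the others hold $v_{ij}$. This uses at most $x^6+x^4$
bundles, at least one of them in $R$. If $|B\cap R|<g$, then $B$ holds no
$v$-bundle. For each $i$, one of the $x^8$ bundles $u_{ijl}$ is not held by
$B$. Hold it together with $v_{ij}$. This uses $2x^6$ bundles.
\end{proof}

\subsection{Proof of Theorem~\ref{t:lower}}

After decreasing $\epsilon$ we may assume that $(1-\epsilon)\al$ is rational.
Let $x$ be a large multiple of $\tau$. Asymptotic notation refers to
$x\to\infty$ with $\al,\tau,\epsilon$ fixed. Put
\[
 g=x^8,\qquad q=x^7g,\qquad K=x^8g/\tau .
\]

\noindent
{\bf The graph.}
Place {\em sites} $1,\ldots,\tau+1$ on a line. The gap between sites $i$ and
$i+1$ has length $\ell_i=(1-\epsilon)\al\,r_i$, where $r_i$ is the largest
power of two dividing $i$. The same sequence underlies the example for the
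greedy rule in \cite{NV}. Each power of two below $\tau$ contributes $\tau/2$
to $\sum_ir_i$, and $r_\tau=\tau$. Hence
\begin{equation} \label{eq:ruler}
 \sum_{i=1}^\tau\ell_i=(1-\epsilon)\Gamma_\tau\,\tau .
\end{equation}
For $i\le\tau$ put a node $t_i$ at site $i$. Also take a copy of
Lemma~\ref{l:gadget}, called {\em gadget $i$}, with $L$ at site $i$ and $R$
at site $i+1$. Let $V_i$ be the set of gadget nodes at site $i$. Then
$x^{10}g\le|V_i|\le4x^{14}g$ and $n=\Theta(x^{22})$. The graph is complete.
An edge $e$ costs $1/q+d(e)$, where $d(e)$ is the distance between the sites
of its ends.

\smallskip\noindent
{\bf The families.}
A {\em claim of $t_i$ toward site $i+1$} is a member of $\WW_L$ in gadget $i$.
For $i\ge2$, a {\em claim of $t_i$ toward site $i-1$} is a member of $\WW_R$
in gadget $i-1$. For each $i\le\tau+1$ let $D_i$ be the set of $q$ independent
uniform draws from $V_i$. A claim toward site $j$ is {\em valid} if it meets
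$D_j$.

Every set of size at least $K$ is feasible in both families. A smaller set
$A$ is feasible if the nodes $t_i\in A$ can be given pairwise disjoint sets
$X_i\subs A$ such that
\begin{itemize}
\item for $\FF_0$, each $X_i$ is a claim of $t_i$;
\item for $\FF$, each $X_i$ is either a valid claim of $t_i$ or the set $D_i$.
\end{itemize}
Both families are {\dc}, with terminals $t_1,\ldots,t_\tau$.

\smallskip\noindent
{\bf The two optima.}
Joining each $t_i$ to $D_i$ covers $\FF$, so $\opt\le\tau$. Consider a cover
of $\FF_0$. A component with at least $K$ nodes costs at least $(K-1)/q$,
which exceeds \eqref{eq:ruler} for large $x$. If there is no such component,
the terminals have pairwise disjoint claims in their own components. The
claim of $t_1$ is toward site $2$. By Lemma~\ref{l:gadget}(a) and induction,
the claim of each $t_i$ is toward site $i+1$, and it has a node at that site.
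So every gap is spanned by an edge. In both cases the cover costs at least
$(1-\epsilon)\Gamma_\tau\opt$.

We have $n^{1/23}=o(x)$. By Lemma~\ref{l:simulate} it remains to show that
each public answer is legal with probability $1-e^{-\Omega(x)}$. We use the
estimate
\begin{equation} \label{eq:hit}
 \Pr[D_i\cap A=\empt]\le e^{-gq/|V_i|}\le e^{-x/4}
 \qquad\text{for fixed $A$ with } |A\cap V_i|\ge g .
\end{equation}

\noindent
{\bf Membership queries.}
Fix $A$ with $|A|<K$. If $A\notin\FF_0$, fix claims that witness this. By
\eqref{eq:hit} they are all valid except with probability $\tau e^{-x/4}$.
If $A\in\FF_0$, then $A\notin\FF$ requires $D_i\subs A$ for some $i\le\tau$.
This has probability at most $\tau x^{-2q}$, since $|V_i|\ge x^2K$.

\smallskip\noindent
{\bf Cover queries.}
Fix an edge set $J$, call its components {\em classes}, and fix a class $C$.
The following events hold together with probability $1-e^{-\Omega(x)}$.
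\begin{enumerate}[(E1)]
\item The two families agree on every class. They also agree on the node set
of the component of $C$ in the public answer, if that answer is a cover.
\item For every union $B$ of classes containing terminals and every $i$ with
$|B\cap V_i|\ge g$, the set $D_i$ meets $B$.
\item For every nonempty $S\subs\{1,\ldots,\tau\}$, the classes meeting
$\bigcup_{i\in S}D_i$ either contain at least $K$ nodes in total, or number
at least $(1-\epsilon/2)q|S|$.
\end{enumerate}
They follow from the membership estimate, from \eqref{eq:hit}, and from
Lemma~\ref{l:spread}, respectively, with union bounds over $O(\tau2^\tau)$
cases. By (E1) the query is valid for both families or for neither, and a
public cover is also a true restricted cover.

Let $Y$ be any tree on classes that contains $C$, contains no other deficient
class, and has union $U\notin\FF$. It suffices to construct a restricted
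cover for $\FF_0$ of cost at most $\al c(Y)$. This gives the approximation
guarantee, and shows that a public report of infeasibility is correct.

If $|U|\ge K$, use $Y$ itself. Otherwise take sets $X_i$ witnessing
$U\notin\FF$, and put $S=\{i:X_i=D_i\}$. If $S=\empt$, use $Y$ again. So let
$S\ne\empt$. By (E3),
\begin{equation} \label{eq:true-cost}
 c(Y)\ge(1-\epsilon/2)|S|-1/q+d(Y).
\end{equation}

\noindent
{\em New claims.}
Let $B$ be the union of the classes outside $Y$ that contain a terminal and
have fewer than $K$ nodes. It includes all deficient classes except $C$, and
$|B|<\tau K=x^8g$. For $i\in S$ the set $D_i\subs U$ avoids $B$, so
$|B\cap V_i|<g$ by (E2). By Lemma~\ref{l:gadget}(c), $t_i$ has a claim
avoiding $B$ toward each neighboring site.

Split $S$ into maximal intervals. Consider one of them, $\{i,\ldots,j\}$,
of size $m=j-i+1$. If $r_j\le m$, give each of its terminals such a claim
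toward the next site. Otherwise $i\ge2$ and $r_{i-1}\le m$. Indeed, $r_j$
divides $m$ when $i=1$, and $\min\{r_{i-1},r_j\}$ divides $m$ when $i\ge2$.
In this case give each of its terminals such a claim toward the previous
site. In either case the claims use only one site outside the interval, across
a gap of length at most $(1-\epsilon)\al m$.

The new claims lie in distinct gadgets, and each of these gadgets has a site
in $S$. An old claim $X_a$, $a\notin S$, is valid. It cannot be toward a site
$j\in S$, since it would then meet $D_j=X_j$. So the old claims lie in gadgets
with no site in $S$. The old and new claims are therefore pairwise disjoint.

\smallskip\noindent
{\em A public tree.}
Link two sites if a class of $Y$ has nodes at both, or if an edge of $Y$
joins them. These links connect all the sites met by $U$. For each link choose
one witness class or witness edge. Let $\CC$ consist of the witness classes,
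the end classes of the witness edges, the classes of $Y$ containing a terminal,
and the classes meeting an old or new claim. By Lemma~\ref{l:gadget}(b),
$|\CC|=O(x^6g)=o(q)$.

No class of $\CC$ meets $B$, so $C$ is its only deficient class. Its union is
publicly feasible. Indeed, if the union has fewer than $K$ nodes, then it has
the same terminals as $U$, and it contains their disjoint claims.

To connect $\CC$, take the witness edges, and all edges with $d(e)=0$ between
its nodes. For each interval, add an edge across its outer gap, from the end
terminal to a node of that terminal's claim. The sites met by $U$ are connected
through the witnesses. Every class of $\CC$ has a node at one of these sites
or at the outer site of an interval. So these edges connect $\CC$, and a
spanning tree among them costs at most
\[
 |\CC|/q+d(Y)+(1-\epsilon)\al|S| .
\]
Since $\al\ge1$ and $|S|\ge1$, this is at most $\al c(Y)$ for large $x$, by
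\eqref{eq:true-cost}. This proves Theorem~\ref{t:lower}. \qed

\section{The lower bound for the class oracle} \label{s:class}

We prove Theorem~\ref{t:class} by the method of Section~\ref{ss:hiding}.
Here the optimum joins a central terminal to an unknown $1/k$ fraction of the
others. Let $N\to\infty$ with $k$ fixed, and put $q=N^2$ and $K=N^4$.

\smallskip\noindent
{\bf The graph.}
All edges have cost $1$. Take nodes $t_0,\ldots,t_N$, and attach a set $V_j$
of $N^5$ leaves to each $t_j$. For each $j\ge1$ place $kq$ private layers of
$N^5$ nodes between $t_0$ and $t_j$. Join consecutive layers completely, join
$t_0$ to the whole first layer, and join $t_j$ to the whole last layer. Thus
$n=\Theta(N^8)$.

\smallskip\noindent
{\bf The families.}
Let $t_j\in A$. The {\em quota} of $t_0$ in $A$ is $k^2qN$. For $j\ge1$ the
quota of $t_j$ is $(k^2-k)q$ if $t_0\in A$, and $k^2q$ otherwise. The quota
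is {\em met} if $|A\cap V_j|$ is at least this number. A set is publicly
feasible if it has at least $K$ nodes, or meets the quota of each $t_j$ in it.

Put each $j\in\{1,\ldots,N\}$ into a set $I$ independently with probability
$1/k$. Let $D_j$ be a set of independent uniform draws from $V_j$, with $N$
draws for $j\in I\cup\{0\}$ and $q$ draws for the other $j$. For each $j\in I$
also draw one uniform node from each layer between $t_0$ and $t_j$. Let $D^*$
consist of these layer nodes and of the sets $\{t_j\}\cup D_j$ for
$j\in I\cup\{0\}$.

In the true family, the quotas for $j\in I\cup\{0\}$ are waived when
$D^*\subs A$. The quota for any other $j$ is waived when $D_j\subs A$.
Enlarging a set keeps a quota met or waived, so both families are {\dc}.
Every publicly feasible set is truly feasible.

\smallskip\noindent
{\bf The two optima.}
A tree on $D^*$, together with stars on the other sets $\{t_j\}\cup D_j$,
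covers $\FF$. With probability $1-o(1)$ this gives
$\opt\le(2-1/k+o(1))qN$.

Every public cover costs at least $2k^2qN$. This is clear if it has a
component of size at least $K$. Otherwise it pays $k^2qN$ for leaves of $t_0$.
For each $j\ge1$ it pays either $k^2q$ for leaves, or $(k^2-k)q$ for leaves
and at least $kq$ for a path to $t_0$.

We have $2k^2/(2-1/k)>k^2+k/2$ and $n^{1/9}=o(N)$. It therefore suffices to
verify the hypothesis of Lemma~\ref{l:simulate} with $\delta=e^{-\Omega(N)}$.

\smallskip\noindent
{\bf Membership queries.}
For fixed $A$ with $|A\cap V_j|<K$ we have
\begin{equation} \label{eq:contain}
 \Pr[D_j\subs A]\le N^{-N}.
\end{equation}
The families agree on large sets and on sets containing no $D_j$. This settles
membership.

\smallskip\noindent
{\bf Cost shares.}
Fix a class query with deficient class $C$. Let $M$ be the set of $j\ge1$ such
that $t_j\in C$ and the region contains at least $(k^2-k)q$ nodes of $V_j$.
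For $j\in M$ put $d_j=((k^2-k)q-|C\cap V_j|)^+$. For a class $B\ne C$ of the
region put $a_{jB}=|B\cap V_j|$. For $M'\subs M$, let $\mu(M')$ be the least
number of such classes that together contain at least $d_j$ nodes of $V_j$ for
all $j\in M'$. We claim that there are numbers $\chi_j\ge0$, depending only on
the query, with
\begin{equation} \label{eq:shares}
 \chi(M')\le\mu(M')\quad\text{for all } M'\subs M,\qquad \mu(M)\le\chi(M)+N .
\end{equation}

Consider the program
$\min\{\sum_By_B:\ \sum_Ba_{jB}y_B\ge d_j\ (j\in M),\ 0\le y\le1\}$.
A basic optimum has at most $N$ fractional entries, so its value is at least
$\mu(M)-N$. By duality the value equals $\sum_j\pi_jd_j-\sum_B(\pi_B-1)^+$ for
some $\pi_j\ge0$, where $\pi_B=\sum_j\pi_ja_{jB}$. Put
\[
 \sigma_B=1-\frac1{\max\{1,\pi_B\}},\qquad
 \chi_j=\pi_j\Bigl(d_j-\sum_B\sigma_Ba_{jB}\Bigr)^+ .
\]
Since $\sigma_B\pi_B=(\pi_B-1)^+$, the sum $\chi(M)$ is at least the value of
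the program. If a collection $\CC$ meets the demands of $M'$, then
$\chi_j\le\pi_j\sum_{B\in\CC}(1-\sigma_B)a_{jB}$ for $j\in M'$. Hence
$\chi(M')\le\sum_{B\in\CC}(1-\sigma_B)\pi_B\le|\CC|$. This proves
\eqref{eq:shares}. In particular $\chi_j\le d_j\le k^2q$.

\smallskip\noindent
{\bf Class queries.}
Fix a small $\eta>0$ depending only on $k$. The following events hold together
with probability $1-e^{-\Omega(N)}$.
\begin{enumerate}[(F1)]
\item The families agree on every class. For every $j$, if $D_j$ lies in the
region, then so do at least $K$ nodes of $V_j$.
\item We have $|I|\ge(1-\eta)N/k$ and
$\chi(M\sem I)\ge(1-1/k)\chi(M)-\eta qN$.
\item For every $S\subs\{1,\ldots,N\}\sem I$, the conclusion of
Lemma~\ref{l:spread} holds for the draws of the sets $D_j$, $j\in S$. It also
holds for these draws together with all the layer draws.
\end{enumerate}
Event (F1) follows from \eqref{eq:contain}, and (F2) from Hoeffding's
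inequality. For (F3), condition on $I$. There are at most $2^{N+1}$ sets of
draws, and each nonempty one has at least $N^2$ draws.

A public tree is truly feasible. So, as in Section~\ref{s:lower}, it suffices
to turn any true solution $Y$ of the query into a public one of cost at most
$\al z$, where $z$ is the cost of $Y$. Let $U$ be the union of its classes.
We may assume $|U|<K$. Distinct classes are at distance at least $1$, so $Y$
has at most $z$ classes besides $C$. Put
$S=\{j\ge1:j\notin I,\ D_j\subs U\}$.

We extend $Y$ by classes of the region. If $t_j\in U$, a class meeting $V_j$
can be attached at cost $1$. All classes of the region other than $C$ are
publicly feasible, so only the quotas of the terminals in $C$ need attention.

Suppose first that $D^*\not\subs U$. Then every unmet quota belongs to some
$j\in S$. By (F1) it can be met with at most $k^2q$ new classes. By (F3),
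$q|S|\le(1+3\eta)z$ for large $N$. The extended tree costs at most
$z+k^2q|S|\le\al z$.

Now suppose that $D^*\subs U$, so $t_0\in U$. By (F3),
$z\ge(1-\eta)(q|S|+kq|I|)-1$. With (F2) this gives, for large $N$,
\begin{equation} \label{eq:z}
 q(|S|+N)\le(1+3\eta)z .
\end{equation}
For each $t_j\in C$ with $j\ge1$, either $U$ meets its quota or $D_j\subs U$.
In both cases $j\in M$, by (F1). Moreover, $U$ meets the quotas for all
$j\in M\sem(I\cup S)$. Hence $\mu(M\sem I)\le z+(k^2-k)q|S|$. From
\eqref{eq:shares}, (F2), and $k\ge3$ we get, for large $N$,
\[
 \mu(M)\le\frac k{k-1}\bigl(\mu(M\sem I)+\eta qN\bigr)+N
 \le\frac32z+k^2q|S|+2\eta qN .
\]
Attach a collection of $\mu(M)$ classes that meets the quotas for $M$. Since
$D_0\subs U$, by (F1) at most $k^2qN$ further classes meet the quota of $t_0$.
By \eqref{eq:z}, the total cost is at most
\[
 \frac52z+(k^2+2\eta)\,q(|S|+N)
 \le\Bigl(\frac52+(k^2+2\eta)(1+3\eta)\Bigr)z\le(k^2+3)z
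\]
for small enough $\eta$. This proves Theorem~\ref{t:class}. \qed

\section{Concluding remarks} \label{s:cr}

For $\al<4\ln2$, Theorems~\ref{t:main} and~\ref{t:lower} determine the
leading term of the best ratio and leave an additive gap of
$O(\sqrt{\log\tau})$. Is ratio $\Gamma_\tau+O(1)$ attainable in this range?
For the class oracle, Theorem~\ref{t:class} and \cite{ZX} place the
worst-case coefficient of $\sqrt\al$ between $\frac12$ and $2\sqrt2$.
Its value remains open.

\end{document}
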